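\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\gC}{\Gamma}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\gS}{\Sigma}
\newcommand{\gO}{\Omega}
\newcommand{\go}{\omega}
\newcommand{\gep}{\epsilon}
\newcommand{\gph}{\varphi}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rad}{rad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Superrigidity, finite averages and uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the superrigidity theorem of Gelander, Karlsson and Margulis for irreducible uniform lattices in products acting on Busemann non-positively curved uniformly convex spaces. The proof takes finite averages of translates of one equivariant map and estimates them in the supremum metric. It uses no harmonic maps and no measure theory, and it applies to all $\gs$--compact locally compact groups.
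\end{abstract}

Margulis' superrigidity theorem \cite{Margulis} says that, under suitable hypotheses, a linear representation of an irreducible lattice in a higher rank semisimple group comes from the ambient group. When the ambient group is a product, the phenomenon survives without any algebraic structure. Following work of Shalom on Hilbert spaces \cite{Shalom}, Monod \cite{Monod} proved this for actions on CAT(0) spaces. Gelander, Karlsson and Margulis \cite[Theorem 1.1]{GKM} then proved it for Busemann non-positively curved uniformly convex spaces. The purpose of this paper is to give a simpler proof of their theorem.

Both \cite{Monod} and \cite{GKM} work in the space of square integrable equivariant maps. Monod splits a subspace of it as a product. (For later splitting theorems in Busemann spaces see \cite{Pinto}.) In \cite{GKM} one shows that the space of maps is uniformly convex, constructs a harmonic map as a limit in it, and uses ergodicity to prove that this map is continuous. For more than two factors the minimization is repeated with a sequence of energies.

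None of these steps is needed here. We do not look for an optimal map at all, but only for an estimate up to an additive constant. Write the ambient group as $H\times N$, where $H$ is one of the factors, and let $\gph_0$ be the obvious piecewise constant equivariant map. The convex hull of the $N$--translates of $\gph_0$ turns out to be minimal up to a bounded error (Proposition \ref{prop:minimal}). If $\gph_0(N)$ is unbounded, this lets us spread an estimate from one point to the whole group, and shows that $H$ moves $\gph_0$ a bounded distance. That cannot happen for every factor, and when $\gph_0(N)$ is bounded the action extends to $H$. All averages are finite, no limit of maps is taken, and the number of factors plays no role.

Several ideas are borrowed. The action on equivariant maps, the use of minimal convex sets and the argument for Lemma \ref{lem:linear} come from \cite{Monod}. From \cite{GKM} we take the midpoint of a map and its translate as a way to reduce its norm, the division into a bounded and an unbounded case, and the way Clifford isometries enter. Lemma \ref{lem:diagonal} is related to the constancy of bounded convex functions on boundary-minimal spaces \cite{CM}, and its last step is a special case of Busemann's parallelogram lemma \cite{Busemann}. We also use Haar's covering numbers \cite{Haar} and a variant of Edelstein's asymptotic centers \cite{Edelstein}. What appears to be new is Proposition \ref{prop:minimal} and its use in Proposition \ref{prop:unbounded}. Everything we need is proved below.

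Section \ref{sec:statement} states the theorem and Section \ref{sec:geometry} collects the facts about the target space. Section \ref{sec:maps} deals with equivariant maps, and Section \ref{sec:proof} finishes the proof.


\section{Assumptions and statement}\label{sec:statement}

Let $G=G_1\times\ldots\times G_n$ be a locally compact group. A {\it uniform lattice} is a discrete cocompact subgroup $\gC\leq G$. It is {\it irreducible} if its projection to each $G_i$ is dense.

A geodesic metric space $X$ is {\it Busemann non-positively curved} (BNPC) if $t\mapsto d(\alpha(t),\beta(t))$ is convex for all constant speed geodesics $\alpha,\beta$. Geodesics are then unique. We write $(1-t)x+ty$ for the point of $[x,y]$ at distance $t\,d(x,y)$ from $x$, and $\frac{x+y}{2}$ for the midpoint. Thus
\begin{equation}\label{eq:bnpc}
 d\big((1-t)x+ty,\,(1-t)x'+ty'\big)\leq (1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
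The space is {\it uniformly convex} if for every $\gep>0$ there is $\gd(\gep)>0$ such that, for all $r>0$,
\begin{equation}\label{eq:uc}
 d(z,x),\,d(z,y)\leq r,\quad d(x,y)\geq\gep r\quad\Longrightarrow\quad
 d\big(z,\tfrac{x+y}{2}\big)\leq(1-\gd(\gep))\,r.
\end{equation}
A {\it Clifford isometry} is a surjective isometry $T$ of $X$ with $d(x,Tx)$ independent of $x$.

Let $\gC$ act on $X$ by isometries. Call $A\subset X$ {\it coarsely invariant} if each $\gc A$, $\gc\in\gC$, lies in a bounded neighborhood of $A$. Equivalently, each $\gc A$ is at finite Hausdorff distance from $A$. The action is {\it reduced} if no closed convex set other than $X$ is both unbounded and coarsely invariant.

\begin{thm}\label{thm:main}
Let $\gC$ be an irreducible uniform lattice in a $\gs$--compact locally compact group $G=G_1\times\ldots\times G_n$, $n>1$. Let $X$ be a complete BNPC uniformly convex space whose only Clifford isometry is the identity. Then every reduced isometric action of $\gC$ on $X$ without a global fixed point has a unique extension to a continuous isometric action of $G$. The extension factors through one of the $G_i$.
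\end{thm}

\begin{rem}
Compactly generated groups are $\gs$--compact, so this contains \cite[Theorem 1.1]{GKM}. The $\gs$--compact case is mentioned in \cite[Remark 1.2]{GKM} under an extra hypothesis on displacement, which Lemma \ref{lem:linear} shows to be automatic. We do not treat the other results of \cite{GKM}, such as those on boundaries, non-uniform lattices and commensurators.
\end{rem}

From now on $G$, $\gC$, $X$ and the action are as in Theorem \ref{thm:main}, and $x_0\in X$ is a base point.


\section{Some consequences of the assumptions}\label{sec:geometry}

\subsection{Averages}
For a finite list of points put $\av(x_1)=x_1$ and
$$
 \av(x_1,\ldots,x_k)=(1-\tfrac1k)\av(x_1,\ldots,x_{k-1})+\tfrac1k x_k.
$$
This depends on the order, which we always fix arbitrarily. The average of a constant list is that constant, and \eqref{eq:bnpc} gives by induction
\begin{equation}\label{eq:av}
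 d\big(\av(x_1,\ldots,x_k),\av(y_1,\ldots,y_k)\big)\leq\frac1k\sum_{j=1}^k d(x_j,y_j).
\end{equation}

\subsection{Centers}
We will use the following form of \eqref{eq:uc}. For $r\geq0$ and $\gep>0$ there is $\eta=\eta(r,\gep)>0$ such that
\begin{equation}\label{eq:uc2}
 d(z,x),\,d(z,y)\leq r+\eta,\quad d\big(z,\tfrac{x+y}{2}\big)\geq r-\eta
 \quad\Longrightarrow\quad d(x,y)\leq\gep.
\end{equation}
Indeed, for $r=0$ take $\eta=\gep/2$. For $r>0$ take $\eta\leq r$ so small that $(1-\gd(\frac{\gep}{2r}))(r+\eta)<r-\eta$.

Let $B(x,r)$ denote the closed ball, and for a non-empty bounded set $A$ let $\rad A=\inf_{y\in X}\sup_{z\in A}d(y,z)$.

\begin{lem}\label{lem:center}
$(i)$ Let $\eta=\eta(r,\gep)$. If $\rad A\geq r$ and $A\subset B(x,r+\eta)\cap B(y,r+\eta)$, then $d(x,y)\leq\gep$.

$(ii)$ A group of isometries of $X$ with a bounded orbit has a fixed point.
\end{lem}

\begin{proof}
Some $z\in A$ is at distance at least $r-\eta$ from $\frac{x+y}{2}$, so $(i)$ follows from \eqref{eq:uc2}. If $A$ is a bounded orbit, the sets $\{y:A\subset B(y,\rad A+\frac1k)\}$ are non-empty, closed, nested and invariant. By $(i)$ their diameters tend to $0$, so their intersection is a fixed point.
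\end{proof}

In particular all $\gC$--orbits are unbounded, and so is $X$.

\subsection{Coarsely invariant sets}
By \eqref{eq:bnpc}, closures and neighborhoods of convex sets are convex. Hence the closed convex hull of a coarsely invariant set is coarsely invariant. Since the action is reduced, we obtain:

\begin{lem}\label{lem:dense}
A convex subset of $X$ which contains an unbounded coarsely invariant set is dense. In particular, every non-empty $\gC$--invariant convex set is dense.\qed
\end{lem}

\subsection{Convex sets near the diagonal}
Convex combinations in $X\times X$ are taken in each coordinate. The next lemma is the only place where we use the assumption on Clifford isometries.

\begin{lem}\label{lem:diagonal}
Let $R\subset X\times X$ be a closed convex set on which $d$ is bounded. If the first projection of $R$ is dense in $X$, then $R$ contains the diagonal.
\end{lem}

\begin{proof}
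Let $c=\inf_R d$. For $\tau\geq0$ the set $R_\tau=\{(x,y)\in R:d(x,y)\leq c+\tau\}$ is closed and convex.

We first show that both projections of $R_\tau$ are dense when $\tau>0$. Pick $(p,q)\in R_{\tau/2}$. As $d$ is bounded on $R$, there is $t>0$ with $(1-t)(p,q)+tR\subset R_\tau$. So the closure of the first projection of $R_\tau$ contains $\{(1-t)p+tx:x\in X\}$. This set is unbounded. It is coarsely invariant, because $\gc((1-t)p+tx)$ is within $d(p,\gc p)$ of $(1-t)p+t\gc x$. By Lemma \ref{lem:dense} the first projection is dense. The second one is then a convex set at finite Hausdorff distance from $X$, so it is dense by the same lemma.

Given $x\in X$, choose $(x_k,y_k)\in R_{1/k}$ with $x_k\to x$. Then $d(x,y_k)\to c$, while $d(\frac{x_k+x_l}{2},\frac{y_k+y_l}{2})\geq c$ for all $k,l$. By \eqref{eq:uc2} with $z=x$ the sequence $y_k$ is Cauchy, and its limit $y$ satisfies $(x,y)\in R_0$. Thus the first projection of $R_0$ is all of $X$, and likewise the second.

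Let $(x,x'),(y,y')\in R_0$. The points $\frac{x+y}{2}$ and $\frac{x'+y'}{2}$ are at distance $c$. By \eqref{eq:bnpc}, each of $\frac{x+y'}{2}$ and $\frac{x'+y}{2}$ is within $c/2$ of both of them, and so is their midpoint. Hence
$$
 \tfrac{x+y'}{2}=\tfrac{x'+y}{2}.
$$
Choose $w$ with $(w,y)\in R_0$. Applying this identity to $(x,x'),(w,y)$ and then to $(y,y'),(w,y)$ gives $\frac{x+y}{2}=\frac{x'+w}{2}$ and $y=\frac{y'+w}{2}$. Therefore
$$
 d(x,y)=2\,d\big(\tfrac{x+y}{2},y\big)=2\,d\big(\tfrac{x'+w}{2},\tfrac{y'+w}{2}\big)\leq d(x',y').
$$
Exchanging the two coordinates gives the opposite inequality. So $R_0$ is the graph of a Clifford isometry, which must be the identity.
\end{proof}

\subsection{Linear growth of the displacement}
For a finite set $\gS\subset\gC$ let $d_\gS(x)=\max_{\gs\in\gS}d(\gs x,x)$.

\begin{lem}\label{lem:linear}
There are a finite set $\gS\subset\gC$ containing the identity $e$, and $b>0$, such that $d_\gS(x)\geq b\,d(x,x_0)$ whenever $d(x,x_0)\geq1/b$.
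\end{lem}

\begin{proof}
Being discrete in a $\gs$--compact group, $\gC$ is an increasing union of finite sets $\gS_k\ni e$. If the lemma fails, there are points $y_k$ with $r_k:=d(y_k,x_0)\geq k$ and $d_{\gS_k}(y_k)<r_k/k$. Let $x_k\in[x_0,y_k]$ be at distance $k$ from $x_0$. By \eqref{eq:bnpc},
$$
 d(\gc x_k,x_k)\leq d(\gc x_0,x_0)+1\qquad(\gc\in\gS_k).
$$
So every $\gc\in\gC$ has bounded displacement on the unbounded set $\{x_k\}$. This set is therefore coarsely invariant, and its convex hull is dense. Displacement functions are convex and continuous, so every $\gc$ has bounded displacement on $X$. Lemma \ref{lem:diagonal}, applied to the graph of $\gc$, shows that $\gc$ acts trivially. This is impossible, as $\gC$ has no fixed point.
\end{proof}


\section{Equivariant maps and coarse minimality}\label{sec:maps}

Choose a relatively compact set $\gO\ni e$ containing exactly one element of each coset $\gC g$. It need not be measurable. Define $\gph_0:G\to X$ by
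$$
 \gph_0(\gc\go)=\gc x_0\qquad(\gc\in\gC,\ \go\in\gO).
$$
Let $\YY$ be the set of $\gC$--equivariant maps $G\to X$ which are bounded on compact sets. It contains $\gph_0$, which takes finitely many values on each compact set. We give $\YY$ the metric
$$
 \rho(\gph,\psi)=\sup_{u\in G}d(\gph(u),\psi(u))=\sup_{\go\in\gO}d(\gph(\go),\psi(\go)).
$$
Convex combinations and averages in $\YY$ are taken pointwise, and convexity in $\YY$ refers to these combinations. Inequality \eqref{eq:bnpc} holds for $\rho$.

The group $G$ acts on $\YY$ by $(g\gph)(u)=\gph(ug)$, preserving $\rho$ and convex combinations. Put
$$
 \ell_g(\gph)=\rho(g\gph,\gph),\qquad |g|=\ell_g(\gph_0).
$$
Each $\ell_g$ is convex, and $\ell_g(k\gph)=\ell_{k^{-1}gk}(\gph)$. The function $|\cdot|$ is subadditive and bounded on compact sets. Let $c_0$ be a bound for it on some neighborhood of $e$.

Now fix an index $i$ and write $G=H\times N$, with $H=G_i$ and $N=\prod_{j\neq i}G_j$. The components of $g\in G$ are denoted $g_H$ and $g_N$. Let $\CC$ be the smallest convex $N$--invariant subset of $\YY$ containing $\gph_0$. Every $\gph\in\CC$ has the following two properties:
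\begin{itemize}
\item[(a)] $\ell_h(\gph)\leq|h|$ for all $h\in H$;
\item[(b)] $\ell_g(\gph)\leq c_0$ for all $g$ in a neighborhood of $e$, which may depend on $\gph$.
\end{itemize}
Indeed, each property holds for $\gph_0$ and defines a convex $N$--invariant set.

\begin{prop}\label{prop:minimal}
There is a constant $D$ with the following property. If $\CC'\subset\CC$ is non-empty, convex and $N$--invariant, then every $\psi\in\CC$ is within distance $D$ of some element of $\CC'$.
\end{prop}

\begin{proof}
The maps within distance $D$ of some element of $\CC'$ form a convex $N$--invariant set, so it is enough to treat $\psi=\gph_0$. For this it suffices to find $D$ such that any $\gph\in\CC'$ with $\rho(\gph,\gph_0)>D$ can be replaced by $\gph'\in\CC'$ with $\rho(\gph',\gph_0)\leq\rho(\gph,\gph_0)-1$.

We first fix the constants. Take $\gS$ and $b$ from Lemma \ref{lem:linear}, and let $\gd=\min\{\gd(b/8),1/4\}$. Choose a compact neighborhood $W$ of $e$ in $N$, and compact sets $L\subset H$ and $K\subset N$ with
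$$
 \gO^{-1}\gS\,\gO\,W\subset L\times K.
$$
Let $c\geq c_0$ bound $|\cdot|$ on $L\cup K$. Cover $K$ by $p$ left translates of $W$, and put
$$
 q=p\cdot\#\gS,\qquad D=\max\Big\{\frac{4c+2}{b},\ \frac{q(2c+1)}{\gd}\Big\}.
$$

Let $\gph\in\CC'$ with $\rho(\gph,\gph_0)>D$, and let $s=\rho(\gph,\gph_0)+c$. For $\go\in\gO$ and $k\in K$ we have $d(x_0,\gph(\go k))\leq\rho(\gph_0,k\gph)\leq s$. Set
$$
 K_\go=\Big\{k\in K:\ d\Big(x_0,\frac{\gph(\go)+\gph(\go k)}{2}\Big)\leq(1-\gd)s\Big\}.
$$

\medskip

$(1)$ {\it For each $\go\in\gO$, the set $K$ is covered by $q$ left translates of $K_\go$.}

By \eqref{eq:uc} and \eqref{eq:bnpc} respectively, every $k\in K\setminus K_\go$ satisfies
\begin{equation}\label{eq:bad}
 d(\gph(\go),\gph(\go k))<bs/8\qquad\text{and}\qquad d(x_0,\gph(\go k))\geq(1-2\gd)s\geq s/2.
\end{equation}
For $\gs\in\gS$ write $\go^{-1}\gs\go=h_\gs n_\gs$ with $h_\gs\in L$ and $n_\gs\in N$. It is enough to show that $W\subset\bigcup_{\gs}n_\gs^{-1}K_\go$. Suppose that $w\in W$ is not in this union. Then \eqref{eq:bad} holds for each $k=n_\gs w$, and in particular for $k=w$. Let $x=\gph(\go w)$. By (a), the point $\gs x=\gph(\go n_\gs w h_\gs)$ is within $c$ of $\gph(\go n_\gs w)$. Hence $d_\gS(x)\leq c+bs/4$. On the other hand $d(x,x_0)\geq s/2\geq1/b$, so $d_\gS(x)\geq bs/2$. Thus $s\leq4c/b$, contradicting $s>D$.

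\medskip

$(2)$ {\it Construction of $\gph'$.}

By (b) there is a neighborhood $V$ of $e$ in $N$ with $\ell_v(\gph)\leq c$ for all $v\in V$. Let $F\subset N$ be a finite set {\it of least cardinality} with $K\subset FV$, and define
$$
 \gph'=\av\Big(\frac{\gph+f\gph}{2}:f\in F\Big)\in\CC'.
$$
Fix $\go\in\gO$, and let $F_\go$ be the set of $f\in F$ for which $fV$ meets $K_\go$. Then $K_\go\subset F_\go V$, so by Step (1) the set $K$ is covered by $q\cdot\#F_\go$ left translates of $V$. The minimality of $F$ gives $\#F_\go\geq\#F/q$. It also shows that every $fV$, $f\in F$, meets $K$. Since $d(\gph(\go f),\gph(\go k))\leq c$ for $k\in fV$, we obtain
$$
 d\Big(x_0,\frac{\gph(\go)+\gph(\go f)}{2}\Big)\leq
 \begin{cases}
 (1-\gd)s+c&\text{if }f\in F_\go,\\
 s+c&\text{if }f\in F\setminus F_\go.
 \end{cases}
$$
By \eqref{eq:av}, $d(x_0,\gph'(\go))\leq s+c-\gd s/q$. As $\go$ was arbitrary and $s>D$,
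$$
 \rho(\gph',\gph_0)\leq\rho(\gph,\gph_0)+2c-\gd s/q\leq\rho(\gph,\gph_0)-1.\qedhere
$$
\end{proof}


\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the decomposition $G=H\times N$. By irreducibility, $\gC N$ is dense in $G$. Note also that for $\gc\in\gC$ and $k\in N$ we have $\gc\gph_0(k)=\gph_0(\gc_Nk\gc_H)$, and hence
\begin{equation}\label{eq:coarse}
 d\big(\gc\gph_0(k),\gph_0(\gc_Nk)\big)\leq|\gc_H|.
\end{equation}
In particular $\gph_0(N)$ is coarsely invariant.

\subsection{The unbounded case}

\begin{prop}\label{prop:unbounded}
If $\gph_0(N)$ is unbounded, then $|\cdot|$ is bounded on $H$.
\end{prop}

\begin{proof}
Fix $h\in H$. The set $\{(\psi(e),\psi(h)):\psi\in\CC\}$ is convex, and $d\leq|h|$ on it by (a). Its first projection contains $\gph_0(N)$, so it is dense by Lemma \ref{lem:dense}. Applying Lemma \ref{lem:diagonal} to the closure, we find $\psi\in\CC$ with $d(\psi(e),\psi(h))\leq1$.

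By (b) there is an open neighborhood $O$ of $e$ in $G$ such that $\ell_u(\psi)\leq c_0$ and $\ell_{h^{-1}uh}(\psi)\leq c_0$ for $u\in O$. Then $\psi(u)$ is within $c_0$ of $\psi(e)$, and $\psi(uh)$ is within $c_0$ of $\psi(h)$. By equivariance,
\begin{equation}\label{eq:local}
 d(\psi(g),\psi(gh))\leq2c_0+1\qquad(g\in\gC O).
\end{equation}
Since $N$ is normal and $\gC N$ is dense, $\gC ON=\gC NO=G$. As $\gC\backslash G$ is compact, there is a finite set $E\subset N$ such that $gE$ meets $\gC O$ for every $g\in G$.

Let $m=\inf_\CC\ell_h$. For $\gep>0$ the set $\CC_\gep=\{\gph\in\CC:\ell_h(\gph)\leq m+\gep\}$ is non-empty and convex. It is $N$--invariant because $N$ commutes with $h$. By Proposition \ref{prop:minimal} it contains a map $\gph$ with $\rho(\gph,\psi)\leq D$. Thus $d(\gph(g),\gph(gh))$ is at most $m+\gep$ everywhere, and by \eqref{eq:local} it is at most
$$
 M:=2D+2c_0+1
$$
on $\gC O$. Let $\gph'=\av(k\gph:k\in E)\in\CC$. For every $g\in G$, \eqref{eq:av} gives
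$$
 d(\gph'(g),\gph'(gh))\leq\frac{1}{\#E}\sum_{k\in E}d(\gph(gk),\gph(gkh))
 \leq\frac{M+(\#E-1)(m+\gep)}{\#E}.
$$
The right hand side is therefore at least $m$. Since $E$ does not depend on $\gep$, letting $\gep\to0$ yields $m\leq M$.

Finally, $\CC_1$ contains a map within distance $D$ of $\gph_0$. Hence $|h|=\ell_h(\gph_0)\leq M+1+2D$, and this bound does not depend on $h$.
\end{proof}

\subsection{The bounded case}

\begin{prop}\label{prop:bounded}
If $\gph_0(N)$ is bounded, then the $\gC$--action extends uniquely to a continuous isometric $G$--action, and $N$ acts trivially.
\end{prop}

\begin{proof}
Let $U$ and $V$ denote relatively compact open neighborhoods of $e$ in $H$, and put $\gC_U=\{\gc\in\gC:\gc_H\in U\}$. By \eqref{eq:coarse} with $k=e$, each set $\gC_Ux_0$ is bounded. Let $r=\inf_U\rad(\gC_Ux_0)$.

For $\gep>0$ let $X_\gep$ be the set of $x\in X$ for which there is $V$ with $d(\gc x,x)\leq\gep$ for all $\gc\in\gC_V$. This set is convex and $\gC$--invariant. To see that it is non-empty, let $\eta=\eta(r,\gep)$, choose $U$ and $y$ with $\gC_Ux_0\subset B(y,r+\eta)$, and choose $V$ with $V^{-1}V\subset U$. For $\gc\in\gC_V$ we have $\gC_V\subset\gC_U\cap\gc\gC_U$, so
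$$
 \gC_Vx_0\subset B(y,r+\eta)\cap B(\gc y,r+\eta).
$$
Lemma \ref{lem:center}$(i)$ gives $d(\gc y,y)\leq\gep$, that is, $y\in X_\gep$. By Lemma \ref{lem:dense} the set $X_\gep$ is dense, and so $X_{3\gep}=X$. As $\gep$ is arbitrary, $\gc x\to x$ as $\gc_H\to e$, for every $x\in X$.

The projection of $\gC$ to $H$ is dense, $X$ is complete, and $d(\gc x,\gc'x)=d(x,\gc^{-1}\gc'x)$. We may therefore define
$$
 hx=\lim_{\gc_H\to h}\gc x\qquad(h\in H,\ x\in X).
$$
These maps preserve distances and satisfy $\gc_Hx=\gc x$. Passing to the limit in
$$
 d\big(\gc\gc'x,h(h'x)\big)\leq d(\gc'x,h'x)+d\big(\gc(h'x),h(h'x)\big)
$$
gives $(hh')x=h(h'x)$. If $d(\gc x,x)\leq\gep$ on $\gC_V$, then $d(hx,x)\leq\gep$ on $V$, so this isometric action of $H$ is continuous. Letting $N$ act trivially, we get the required extension.

For uniqueness, consider any continuous isometric extension. For $g=\gc\go$ we have $d(gx_0,\gph_0(g))=d(\go x_0,x_0)$, which is bounded. Hence $Nx_0$ is bounded, and $N$ has a fixed point by Lemma \ref{lem:center}$(ii)$. The set of $N$--fixed points is closed, convex and $\gC$--invariant, so it is $X$ by Lemma \ref{lem:dense}. The extension is thus determined on the dense subgroup $\gC N$, and hence on $G$.
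\end{proof}

\subsection{Conclusion}
Suppose that $\gph_0(\prod_{j\neq i}G_j)$ is unbounded for every $i$. By Proposition \ref{prop:unbounded}, $|\cdot|$ is bounded on every $G_i$, and hence on $G$ by subadditivity. Since $d(\gc x_0,x_0)\leq|\gc|$, the orbit $\gC x_0$ is bounded. By Lemma \ref{lem:center}$(ii)$ there is a global fixed point, contrary to our assumption. So $\gph_0(\prod_{j\neq i}G_j)$ is bounded for some $i$, and Proposition \ref{prop:bounded} proves the theorem.\qed


\begin{thebibliography}{GKM}

\bibitem[Bu]{Busemann} H. Busemann, Spaces with non-positive curvature, {\it Acta Math.} 80 (1948), 259--310.

\bibitem[CM]{CM} P.-E. Caprace, N. Monod, Isometry groups of non-positively curved spaces: structure theory, {\it J. Topol.} 2 (2009), 661--700.

\bibitem[Ed]{Edelstein} M. Edelstein, The construction of an asymptotic center with a fixed-point property, {\it Bull. Amer. Math. Soc.} 78 (1972), 206--208.

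\bibitem[GKM]{GKM} T. Gelander, A. Karlsson, G.A. Margulis, Superrigidity, generalized harmonic maps and uniformly convex spaces, {\it Geom. Funct. Anal.} 17 (2008), 1524--1550. Numbering follows arXiv:math/0606256.

\bibitem[Ha]{Haar} A. Haar, Der Massbegriff in der Theorie der kontinuierlichen Gruppen, {\it Ann. of Math.} 34 (1933), 147--169.

\bibitem[Ma]{Margulis} G.A. Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mo]{Monod} N. Monod, Superrigidity for irreducible lattices and geometric splitting, {\it J. Amer. Math. Soc.} 19 (2006), 781--814.

\bibitem[Pi]{Pinto} A. Pinto, A splitting theorem for spaces of Busemann non-positive curvature, {\it Groups Geom. Dyn.} 11 (2017), 1--27.

\bibitem[Sh]{Shalom} Y. Shalom, Rigidity of commensurators and irreducible lattices, {\it Invent. Math.} 141 (2000), 1--54.

\end{thebibliography}

\end{document}
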